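# Higher-order trace formulas for contractions from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Pradhan and Skripka proved a trace formula of every order $n\ge2$ along the path $e^{isB}T$, where $T$ is a contraction and $B=B^*$ lies in the Schatten class $S_n$. Their proof rests on the Potapov–Skripka–Sukochev estimates for multiple operator integrals. We give a short self-contained proof of the full theorem. The main estimate comes from Jensen's inequality applied to one determinant. We use no Schur multiplier theorem and no dilation. The proof also gives a single spectral shift function with the optimal bound $\|B\|_n^n/n!$, which is nonnegative when $n$ is even or $B\ge0$.

## 1. Introduction

### 1.1. The theorem

Fix $n\ge2$, and let $C_n$ denote constants depending only on $n$. Operators act on a separable Hilbert space, and $\|\cdot\|_p$ is the norm of the Schatten class $S_p$. Let $m$ be normalized arc length on the unit circle $\mathbb T$, so that $dz=2\pi iz\,dm$.

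For a function $f$ on $\mathbb T$, let $f^{(r)}$ be its $r$th derivative with respect to $z\in\mathbb T$, and $f^{[r]}$ its $r$th divided difference. The angular derivative is $\partial f=izf'$, so $\partial z^k=ikz^k$.

For a function $\varphi$ on $\mathbb T^{r+1}$, consider representations
$$
\varphi(z_0,\dots,z_r)=\int_\Omega a_0(z_0,\omega)\cdots a_r(z_r,\omega)\,d\mu(\omega)\tag{1}
$$
with $\mu$ $\sigma$-finite and the $a_j$ bounded and measurable. Let $\|\varphi\|_\otimes$ be the infimum of $\int_\Omega\prod_j\|a_j(\cdot,\omega)\|_\infty\,d|\mu|$ over all of them. The class $\mathfrak F_n$ consists of the $n$ times differentiable $f$ such that $f^{(n)}$ is bounded and $\|f^{[n]}\|_\otimes<\infty$. It contains the Besov class $B^n_{\infty,1}(\mathbb T)$ [Pe].

For $f\in\mathfrak F_n$, a contraction $T$ and a bounded self-adjoint $B$, put
$$
f(T)=\sum_{k\ge0}\hat f(k)T^k+\sum_{k\ge1}\hat f(-k)T^{*k},\qquad
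D_l(f;T,B)=\frac{d^l}{ds^l}\Big|_{s=0}f(e^{isB}T),
$$
$$
R_B(f)=f(e^{iB}T)-\sum_{l=0}^{n-1}\frac1{l!}D_l(f;T,B).
$$
Section 2 checks that $R_B(f)$ is well defined. The main theorem of [CPS] is the following.

**Theorem A** ([CPS, Theorem 3.5]). *Let $T$ be a contraction and $B=B^*\in S_n$. There are $\eta_1,\dots,\eta_n\in L^1(\mathbb T)$ with $\|\eta_k\|_{L^1}\le C_n\|B\|_n^n$ such that, for every $f\in\mathfrak F_n$, we have $R_B(f)\in S_1$ and*
$$
\operatorname{Tr}R_B(f)=\sum_{k=1}^n\int_{\mathbb T}f^{(k)}(z)\eta_k(z)\,dz .
$$
*If $\hat f(1)=\dots=\hat f(n-1)=0$, the formula holds with $\eta_1,\dots,\eta_{n-1}$ replaced by $0$.*

### 1.2. Previous work

For unitary $T$ and smaller function classes, the formula is due to Neidhardt [Nei] when $n=2$. For higher $n$ it is due to Potapov, Skripka and Sukochev [PSS2] and Skripka [Sk]. A proof by matrix approximation is known for unitaries when $n=2$ [CDP]. Contractions were treated in [CP] under conditions on their kernels and defect operators.

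To my knowledge, the only proof of Theorem A in full is that of [CPS]. It passes to unitaries by Schäffer's dilation, follows [PSS2, Sk], and uses a differentiability theorem of Coine [Co]. Its deep ingredient is that the multiple operator integral with symbol $f^{[r]}$ maps
$$
S_{\alpha_1}\times\dots\times S_{\alpha_r}\to S_\alpha\qquad(1<\alpha,\alpha_j<\infty,\quad 1/\alpha=\textstyle\sum_j1/\alpha_j)
$$
with norm at most a constant times $\|f^{(r)}\|_\infty$. This is the unitary form of the theorem that settled Koplienko's conjecture [PSS1]. A newer proof of that theorem [CR] uses the Hörmander–Mikhlin–Schur multiplier theorem.

There is also a positivity theory for additive pencils $H+sV$ of Hermitian matrices. Heinävaara [He] showed that $f^{(n)}\ge0$ implies $\frac{d^n}{ds^n}\operatorname{Tr}f(H+sV)\ge0$ when $n$ is even or $V\ge0$. Related positive measures are constructed in [DLV, PRT]. Pradhan and Skripka [PS] deduced positivity of self-adjoint spectral shift functions from [He], again using the estimate of [PSS1].

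### 1.3. What is new

We show that the multilinear estimate is not needed for Theorem A. It is replaced by the elementary Lemma 1 below. We prove the following sharper statement and deduce Theorem A in Section 7.

**Theorem B.** *Let $T$ be a contraction and $B=B^*\in S_n$. There is $\xi\in L^1(\mathbb T)$ with*
$$
\|\xi\|_{L^1}\le\frac{\|B\|_n^n}{n!},\qquad\int\xi\,dm=\frac{\operatorname{Tr}B^n}{n!},
$$
*such that, for every $f\in\mathfrak F_n$, we have $R_B(f)\in S_1$ and*
$$
\operatorname{Tr}R_B(f)=\int_{\mathbb T}(\partial^nf)\,\xi\,dm .
$$
*If $n$ is even or $B\ge0$, then $\xi\ge0$.*

The constant $1/n!$ is optimal: take $T=I$, $f(z)=z$ and $B=\varepsilon P$ with $P$ a rank-one projection, and let $\varepsilon\to0$. For multiplicative paths and $n\ge3$, the optimal bound and the positivity appear to be new even for unitary $T$.

**Tools.** Besides elementary calculus, Fourier series and matrix theory, we use only the following textbook facts.

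**(J)** *Jensen's inequality in the half-plane* [Ga]. Let $G$ be entire, bounded on $\operatorname{Im}s\ge0$, and bounded away from $0$ on $\mathbb R$. Then for $y>0$,
$$
\log|G(iy)|\le\frac1\pi\int_{\mathbb R}\frac{y\log|G(s)|}{s^2+y^2}\,ds .
$$

**(S)** *Schatten classes* [Si]. Hölder's inequality holds. Closed balls of $S_1$ are closed in the operator norm. If $X_j,Y_j$ are contractions, $X_j\to X$ and $Y_j^*\to Y^*$ strongly, and $K_j\to K$ in $S_n$, then $X_jK_jY_j\to XKY$ in $S_n$.

**Sources of ideas.** Looking for positivity was suggested by [He]. Lemma 1 is a multiplicative counterpart of the positive measures of mass $\operatorname{Tr}(B-b)_+$ in [DLV], which are built there by selecting eigenvalues of a matrix pencil. Its series resembles the one in Spitzer's identity [Sp]. Section 4 uses the classical Daletskii–Krein expansion and Nelson's maximum principle argument [Nel]. Obtaining absolute continuity by approximating the perturbation follows [PSS1]. Everything needed from these ideas is proved below.

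## 2. Preliminaries

Let $f\in\mathfrak F_n$. Then $\partial^nf$ is bounded and $\partial^{n-1}f$ is Lipschitz, so $\partial^nf$ has Fourier coefficients $(ik)^n\hat f(k)$. These are square summable, and Cauchy–Schwarz gives
$$
\sum_k|k|^{n-1}|\hat f(k)|<\infty.\tag{2}
$$

For $k\ge1$, the product rule shows that $D_l(z^k;T,B)$ is $i^l$ times a sum of $k^l$ words in $B$ and $T$, each containing $B$ exactly $l$ times. The operator $D_l(z^{-k};T,B)$ is its adjoint. The derivative at a general $s$ is obtained by replacing $T$ with $e^{isB}T$. By Taylor's formula,
$$
R_B(z^k)=\int_0^1\frac{(1-s)^{n-2}}{(n-2)!}\Big(D_{n-1}(z^k;e^{isB}T,B)-D_{n-1}(z^k;T,B)\Big)ds .
$$
Hence, for all $k\in\mathbb Z$,
$$
\|R_B(z^k)\|\le2|k|^{n-1}\|B\|^{n-1},\qquad
\|R_B(z^k)\|_1\le2|k|^{n-1}\|B\|_{n-1}^{n-1}.\tag{3}
$$
We use the second bound only for $B$ of finite rank.

By (2), the series for $f(e^{isB}T)$ can be differentiated termwise $n-1$ times. So $R_B(f)$ is well defined, and
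$$
R_B(f)=\sum_k\hat f(k)R_B(z^k)\tag{4}
$$
converges absolutely in the operator norm.

## 3. The trace estimate for matrices

In this section $T$ is a $d\times d$ contraction and $B$ is Hermitian. Choose an orthonormal basis in which $B=\operatorname{diag}(b_1,\dots,b_d)$. Write $x_\pm=\max(\pm x,0)$, and $B=B_+-B_-$ accordingly.

Define finitely supported complex measures on $\mathbb R$ by
$$
\nu_0=\sum_j\delta_{b_j},\qquad
\nu_k=\sum_{j_1,\dots,j_k}T_{j_1j_2}T_{j_2j_3}\cdots T_{j_kj_1}\,\delta_{(b_{j_1}+\dots+b_{j_k})/k},\qquad
\nu_{-k}=\overline{\nu_k}
$$
for $k\ge1$, and write $\nu_k(\phi)=\int\phi\,d\nu_k$. Multiplying out the matrices gives
$$
t_k(s):=\operatorname{Tr}(e^{isB}T)^k=\int e^{iksx}\,d\nu_k(x)\qquad(k\ge1).\tag{5}
$$

**Lemma 1.** *For $|z|<1$,*
$$
\nu_0(x_-)+2\operatorname{Re}\sum_{k\ge1}z^k\nu_k(x_-)\ge0,
$$
*and the series converges absolutely.*

*Proof.* Consider the entire function
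$$
G(s)=\det\big(e^{isB_-}-ze^{isB_+}T\big)=e^{is\operatorname{Tr}B_-}\det\big(I-ze^{isB}T\big).
$$
The first expression shows that $|G|\le2^d$ on $\operatorname{Im}s\ge0$. For real $s$, the second gives
$$
G(s)=\exp\Big(is\operatorname{Tr}B_--\sum_{k\ge1}\frac{z^k}k\,t_k(s)\Big).\tag{6}
$$
On $\mathbb R$ we have $|t_k^{(l)}|\le d\,(k\|B\|)^l$. So $G$ is bounded away from $0$ there, and (6) may be differentiated termwise.

Apply (J), subtract $\log|G(0)|$ from both sides, and divide by $y$:
$$
\frac{\log|G(iy)|-\log|G(0)|}{y}\le
\operatorname{Re}\sum_{k\ge1}\frac{z^k}{\pi k}\int_0^\infty\frac{2t_k(0)-t_k(s)-t_k(-s)}{s^2+y^2}\,ds .
$$
Let $y\downarrow0$. By (5) and (6), the left side tends to
$$
\operatorname{Re}\frac{iG'(0)}{G(0)}=-\operatorname{Tr}B_-+\operatorname{Re}\sum_{k\ge1}z^k\nu_k(x).
$$
On the right, the numerators are $O(k^2\min(1,s^2))$, so dominated convergence allows us to put $y=0$. By (5) and the identity
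$$
\int_0^\infty\frac{2-2\cos as}{s^2}\,ds=\pi|a|,
$$
the right side tends to $\operatorname{Re}\sum_{k\ge1}z^k\nu_k(|x|)$. The same bounds show that both series converge absolutely. Since $|x|-x=2x_-$ and $\operatorname{Tr}B_-=\nu_0(x_-)$, the lemma follows. ∎

**Proposition 2.** *For every trigonometric polynomial $p$ and every $c\in\mathbb C$,*
$$
\big|\operatorname{Tr}\big(D_n(p;T,B)+cB^n\big)\big|\le\|\partial^np+c\|_\infty\,\|B\|_n^n.\tag{7}
$$

*Proof.* For a real function $\phi$ on $\mathbb R$, define a functional on trigonometric polynomials by
$$
L_\phi(q)=\sum_{k\in\mathbb Z}\hat q(k)\,\nu_k(\phi).
$$
Let $q\ge0$. In Lemma 1 put $z=rw$ with $w\in\mathbb T$, multiply by $q(\bar w)$, integrate over $w$, and let $r\uparrow1$. This gives $L_{x_-}(q)\ge0$, so $L_{x_-}$ is a positive functional.

For real $b$, replacing $B$ by $bI\mp B$ replaces each $\nu_k$ by its image under $x\mapsto b\mp x$. Hence $L_\phi$ is positive for $\phi(x)=(b\mp x)_-=(\pm x-b)_+$. Since
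$$
x_\pm^n=n(n-1)\int_0^\infty b^{n-2}(\pm x-b)_+\,db,
$$
it is also positive for $\phi=x_\pm^n$.

A positive functional $L$ satisfies $|L(q)|\le L(1)\|q\|_\infty$, because $|L(q)|=L(\operatorname{Re}\alpha q)$ for a suitable $\alpha\in\mathbb T$. As $x^n=x_+^n+(-1)^nx_-^n$, we obtain
$$
|L_{x^n}(q)|\le(\operatorname{Tr}B_+^n+\operatorname{Tr}B_-^n)\|q\|_\infty=\|B\|_n^n\|q\|_\infty .
$$
By (5) and its complex conjugate, $\operatorname{Tr}D_n(z^k;T,B)=(ik)^n\nu_k(x^n)$ for all $k\in\mathbb Z$. Also $\nu_0(x^n)=\operatorname{Tr}B^n$. Taking $q=\partial^np+c$ gives (7). ∎

## 4. A trace-norm estimate for matrices

The hypothesis on $f^{[n]}$ enters only through Hölder's inequality, in this section. For a trigonometric polynomial $p$, put
$$
M(p)=\max_{1\le r\le n}\|p^{[r]}\|_\otimes .
$$

**Lemma 3.** *For a $d\times d$ contraction $T$ and a Hermitian matrix $B$,*
$$
\|D_n(p;T,B)\|_1\le C_nM(p)\|B\|_n^n.\tag{8}
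$$

*Proof.* We first reduce to unitary $T$. Take a singular value decomposition $T=W_1\operatorname{diag}(\sigma)W_2$, and put $T_\zeta=W_1\operatorname{diag}(\zeta)W_2$ for $\zeta$ in the closed unit polydisc. Then $D_n(p;T_\zeta,B)$ is a polynomial in $\zeta$ plus a polynomial in $\bar\zeta$. So it is harmonic in each $\zeta_j$, and its trace norm is subharmonic in each $\zeta_j$. The norm therefore attains its maximum on $\mathbb T^d$, where $T_\zeta$ is unitary.

Now let $T=\sum_\lambda\lambda E_\lambda$ be unitary, with eigenprojections $E_\lambda$, and regard $p$ as a Laurent polynomial. Put $V_s=(e^{isB}-I)T$. Integrate over the boundary of the annulus $\frac12<|z|<2$ and expand the resolvent in a Neumann series. For small real $s$ this gives
$$
p(e^{isB}T)=\frac1{2\pi i}\oint p(z)(z-T-V_s)^{-1}dz
=p(T)+\sum_{r=1}^n\Gamma_r(V_s,\dots,V_s)+O(|s|^{n+1}),
$$
where
$$
\Gamma_r(Y_1,\dots,Y_r)=\sum_{\lambda_0,\dots,\lambda_r}p^{[r]}(\lambda_0,\dots,\lambda_r)\,E_{\lambda_0}Y_1E_{\lambda_1}\cdots Y_rE_{\lambda_r}.
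$$
Here we used the formula $p^{[r]}(\lambda_0,\dots,\lambda_r)=\frac1{2\pi i}\oint p(z)\prod_j(z-\lambda_j)^{-1}dz$. Comparing coefficients of $s^n$,
$$
D_n(p;T,B)=i^n\sum_{r=1}^n\ \sum_{\substack{l_1+\dots+l_r=n\\ l_j\ge1}}\frac{n!}{l_1!\cdots l_r!}\,\Gamma_r(B^{l_1}T,\dots,B^{l_r}T).
$$
Any representation (1) of $p^{[r]}$ turns the finite sum defining $\Gamma_r$ into
$$
\int_\Omega a_0(T,\omega)Y_1a_1(T,\omega)\cdots Y_ra_r(T,\omega)\,d\mu(\omega).
$$
Hölder's inequality now gives $\|\Gamma_r(B^{l_1}T,\dots,B^{l_r}T)\|_1\le\|p^{[r]}\|_\otimes\|B\|_n^n$, and (8) follows. ∎

**Lemma 4.** *The Fejér means $p_N$ of any $f\in\mathfrak F_n$ satisfy $\sup_NM(p_N)<\infty$.*

*Proof.* For $k\ge1$, the divided difference $(z^k)^{[r]}$ is a sum of $\binom kr$ monomials, and $(-1)^r(z^{-k})^{[r]}$ is a sum of $\binom{k+r-1}r$ Laurent monomials. Both numbers are at most $k^r$. So for $r<n$ we have $\|p_N^{[r]}\|_\otimes\le\sum_k|k|^r|\hat f(k)|$, which is finite by (2).

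For $r=n$, write $p_N(z)=\int K_N(w)f(wz)\,dm(w)$, where the Fejér kernel $K_N$ is nonnegative and has integral $1$. Since $f',\dots,f^{(n)}$ are bounded, we may differentiate $n$ times under the integral. At fixed nodes, repeated or not, an $n$th divided difference is a fixed linear combination of values of the function and its first $n$ derivatives. Therefore
$$
p_N^{[n]}(z_0,\dots,z_n)=\int K_N(w)\,w^nf^{[n]}(wz_0,\dots,wz_n)\,dm(w).
$$
Inserting a representation (1) of $f^{[n]}$ gives one of $p_N^{[n]}$ over $\mathbb T\times\Omega$, and shows that $\|p_N^{[n]}\|_\otimes\le\|f^{[n]}\|_\otimes$. ∎

## 5. From derivatives to remainders

*The estimates (7) and (8) hold for every contraction $T$ and every $B=B^*\in S_n$.* To see this, take finite-rank orthogonal projections $P_j\uparrow I$ and apply the estimates to the matrices $P_jTP_j$ and $P_jBP_j$. Both $B^n$ and $D_n(p;T,B)$ are fixed linear combinations of words in $B,T,T^*$ that contain $B$ exactly $n$ times. By (S), the corresponding words in the compressions converge to them in $S_1$.

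From now on fix $T$ and $B$ as in Theorem B, and fix an orthonormal eigenbasis of $B$. Let $X$ be the real Banach space of self-adjoint operators in $S_n$ that are diagonal in this basis.

**Lemma 5.** *Let $p$ be a trigonometric polynomial and $c\in\mathbb C$. Put $q=\partial^np+c$ and $\Psi(A)=R_A(p)+cA^n/n!$. If $A,A'\in X$ have $S_n$-norm at most $\beta$, then $\Psi(A)\in S_1$ and*
$$
|\operatorname{Tr}\Psi(A)|\le\|q\|_\infty\,\beta^n/n!,\tag{9}
$$
$$
|\operatorname{Tr}\Psi(A)-\operatorname{Tr}\Psi(A')|\le C_n\|q\|_\infty\,\beta^{n-1}\|A-A'\|_n,\tag{10}
$$
$$
\|R_A(p)-R_{A'}(p)\|_1\le C_nM(p)\,\beta^{n-1}\|A-A'\|_n.\tag{11}
$$

*Proof.* The map $\Phi(A)=p(e^{iA}T)+cA^n/n!$ from $X$ to the bounded operators is smooth, and $\Psi$ is its Taylor remainder of order $n$ at $0$. Elements of $X$ commute, so the $n$th Fréchet derivative satisfies
$$
\Phi^{(n)}(A)[H,\dots,H]=D_n(p;e^{iA}T,H)+cH^n .
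$$
This is a continuous $S_1$-valued function of $(A,H)$. By (7), its trace has modulus at most $\|q\|_\infty\|H\|_n^n$. By (8), if $c=0$, its trace norm is at most $C_nM(p)\|H\|_n^n$.

A symmetric $n$-linear map $\Lambda$ satisfies the polarization identity
$$
\Lambda[H_1,\dots,H_n]=\frac1{2^nn!}\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,\Lambda[H_\varepsilon,\dots,H_\varepsilon],
\qquad H_\varepsilon=\sum_j\varepsilon_jH_j .
$$
So $\Phi^{(n)}(A)[H_1,\dots,H_n]$ is also continuous with values in $S_1$. Normalizing the $H_j$, we see that it obeys the same two bounds with $\frac{n^n}{n!}\prod_j\|H_j\|_n$ in place of $\|H\|_n^n$.

Taylor's formula
$$
\Psi(A)=\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}\,\Phi^{(n)}(sA)[A,\dots,A]\,ds
$$
gives $\Psi(A)\in S_1$ and (9). The derivative of $\Psi$ is the Taylor remainder of order $n-1$ of the derivative of $\Phi$. Hence, with $A_t=A'+t(A-A')$,
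$$
\Psi(A)-\Psi(A')=\int_0^1\!\!\int_0^1\frac{(1-s)^{n-2}}{(n-2)!}\,\Phi^{(n)}(sA_t)[A-A',A_t,\dots,A_t]\,ds\,dt .
$$
This gives (10) and, with $c=0$, also (11). ∎

## 6. Proof of Theorem B

**Step 1: finite rank.** Let $A\in X$ have finite rank. By (3), $(ik)^{-n}\operatorname{Tr}R_A(z^k)=O(1/|k|)$. So there is $\xi_A\in L^2(\mathbb T)$ with
$$
\int\xi_A\,dm=\frac{\operatorname{Tr}A^n}{n!},\qquad
\int z^k\xi_A\,dm=\frac{\operatorname{Tr}R_A(z^k)}{(ik)^n}\quad(k\ne0).
$$
For $f\in\mathfrak F_n$, the series (4) for $R_A(f)$ converges in $S_1$, by (2) and (3). Parseval's identity then gives
$$
\operatorname{Tr}R_A(f)=\int(\partial^nf)\,\xi_A\,dm.\tag{12}
$$

Let $B_j\in X$ be obtained from $B$ by keeping its first $j$ diagonal entries and replacing the others by $0$. Then $\|B_j\|_n\le\|B\|_n$ and $\|B_j-B\|_n\to0$. We pass to the limit in (12) with $A=B_j$.

**Step 2: the right side.** Every trigonometric polynomial $q$ has the form $\partial^np+c$. In the notation of Lemma 5, $\int q\,\xi_{B_j}\,dm=\operatorname{Tr}\Psi(B_j)$. Taking the supremum over $\|q\|_\infty\le1$ in (9) and (10) gives
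$$
\|\xi_{B_j}\|_{L^1}\le\frac{\|B\|_n^n}{n!},\qquad
\|\xi_{B_j}-\xi_{B_l}\|_{L^1}\le C_n\|B\|_n^{n-1}\|B_j-B_l\|_n .
$$
So $\xi_{B_j}$ converges in $L^1$ to some $\xi$ with $\|\xi\|_{L^1}\le\|B\|_n^n/n!$ and $\int\xi\,dm=\operatorname{Tr}B^n/n!$. Since $\partial^nf$ is bounded, the right side of (12) tends to $\int(\partial^nf)\,\xi\,dm$.

**Step 3: the left side.** Let $p_N$ be the Fejér means of $f$. By (11) and Lemma 4,
$$
\|R_B(p_N)-R_{B_j}(p_N)\|_1\le C\|B-B_j\|_n ,
$$
with $C$ independent of $N$ and $j$. By (2)–(4), the operator on the left tends to $R_B(f)-R_{B_j}(f)$ in the operator norm as $N\to\infty$. By (S), this limit obeys the same trace-norm bound. Hence $R_B(f)\in S_1$ and $R_{B_j}(f)\to R_B(f)$ in $S_1$. This proves the trace formula.

Finally, if $n$ is even or $B\ge0$, then $\operatorname{Tr}B^n=\|B\|_n^n$. So $\int|\xi|\,dm\le\int\xi\,dm$, which forces $\xi\ge0$. ∎

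## 7. Proof of Theorem A

It remains to rewrite $\partial^n$ in terms of $d/dz$. Put
$$
c_k=\int z^k\xi\,dm,\qquad (k)_n=k(k-1)\cdots(k-n+1),\qquad J=\{0,\dots,n-1\}.
$$
For integers $k\notin J$ we have $|k^n/(k)_n-1|\le C_n/|k|$. Also $|c_k|\le\|B\|_n^n$ for all $k$. Hence
$$
h=\sum_{k\notin J}\Big(\frac{k^n}{(k)_n}-1\Big)c_k\,z^{-k}
$$
satisfies $\|h\|_{L^1}\le\|h\|_{L^2}\le C_n\|B\|_n^n$. Define
$$
\eta_n=\frac{i^nz^{n-1}}{2\pi i}\,(\xi+h),\qquad
\eta_k=\frac{(ik)^nc_k}{2\pi i\,k!}\,\bar z\quad(1\le k<n).
$$
Then $\|\eta_k\|_{L^1}\le C_n\|B\|_n^n$ for $1\le k\le n$. For $f\in\mathfrak F_n$ we have $\int f^{(k)}dm=k!\,\hat f(k)$, so
$$
\int_{\mathbb T}f^{(k)}\eta_k\,dz=(ik)^nc_k\hat f(k)\quad(k<n),\qquad
\int_{\mathbb T}f^{(n)}\eta_n\,dz=i^n\int z^nf^{(n)}\,(\xi+h)\,dm.\tag{13}
$$
For $f=z^l$, the last expression equals $(il)^nc_l$ if $l\notin J$, and $0$ if $l\in J$. Therefore
$$
\sum_{k=1}^n\int_{\mathbb T}f^{(k)}\eta_k\,dz=\int(\partial^nf)\,\xi\,dm\tag{14}
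$$
for all trigonometric polynomials $f$.

The operators $\partial^n$ and $z^k(d/dz)^k$ are Fourier multipliers, so they commute with Fejér means. The Fejér means of a bounded function converge to it weak\* in $L^\infty$. Hence (14) holds for every $f\in\mathfrak F_n$, and Theorem B gives the formula of Theorem A. By (13), the terms with $k<n$ vanish when $\hat f(1)=\dots=\hat f(n-1)=0$. ∎

**Remark 1.** For unitary $T$, [CPS, Theorem 3.2] also asserts that $\eta_k\in\operatorname{span}\{\bar z,\dots,\bar z^{\,n-k}\}$ for $k<n$. Our $\eta_k$ are multiples of $\bar z$, so that statement is included.

**Remark 2.** As in [CPS, Section 4], a change of variable gives a formula for dissipative operators. Suppose $T$ and $e^{iB}T$ are the Cayley transforms of maximal dissipative operators $L_0$ and $L_1$. For $f\in\mathfrak F_n$ put $\psi(\lambda)=f\big(\frac{\lambda+i}{\lambda-i}\big)$. By definition, $\psi(L_0)=f(T)$ and $\psi(L_1)=f(e^{iB}T)$. Substituting $z=e^{i\theta}$, $\lambda=\cot(\theta/2)$ in Theorem B gives
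$$
\operatorname{Tr}R_B(f)=\int_{\mathbb R}\Big[\Big(-\frac{1+\lambda^2}2\,\frac d{d\lambda}\Big)^n\psi\Big](\lambda)\;\xi\Big(\frac{\lambda+i}{\lambda-i}\Big)\,\frac{d\lambda}{\pi(1+\lambda^2)} .
$$
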